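\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\Fpb}{\overline{\mathbb{F}}_p}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tr}{\widetilde{\mathbf{t}}_N}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
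\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short construction of $p$-adic harmonic Maass functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griffin constructed $p$-adic analogs of weight $0$ harmonic Maass forms which are defined on the whole modular curve, and he matched their coefficients and CM traces with those of complex forms. His proofs use regularized limits of Hecke operators, theta lifts, and Borcherds products.

We give a short proof of both results. A weight $2$ form is integrated term by term on each residue disc, and the Eichler--Shimura congruence determines the constants of integration through finite systems of linear equations. Supersingular discs need no separate treatment. The statement about traces is reduced to a residue formula which reads the same over the complex and the $p$-adic numbers.
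\end{abstract}

\maketitle

\section{Introduction and statement of results}

A $p$-adic modular form in the sense of Serre \cite{Serre} and Katz \cite{Katz} lives on the ordinary part of a modular curve. Following work of Guerzhoy--Kent--Ono \cite{GKO}, such forms were attached to mock modular forms by Bringmann--Guerzhoy--Kane \cite{BGK}. Candelori \cite{CanThesis,Can} described harmonic Maass forms by de Rham cohomology, and Candelori--Castella \cite{CC} deduced that the forms of \cite{BGK} are overconvergent. They therefore extend part of the way into the supersingular discs. To take traces of CM values, however, one needs values throughout these discs.

Griffin \cite{Griffin} constructed functions of weight $0$ which have such values. The purpose of this paper is to give a simpler proof of his existence theorem, and of the accompanying correspondence with complex harmonic Maass forms.

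Let $M_k(N;L)$ and $M^!_k(N;L)$ be the spaces of holomorphic and weakly holomorphic forms of weight $k$ for $\Gamma_0(N)$ over a field $L$, and let $\cD=q\frac{d}{dq}$. The completion of a number field $K$ at a place $\nu$ is written $K_\nu$.

\begin{theorem}[{\cite[Theorem 1.1]{Griffin}}]\label{ThmMain}
Let $N$ be square free, and let $\frakp$ be a prime of a number field $K$ whose residue characteristic $p$ does not divide $N$. Then there is a $K_\frakp$-vector space $H_0(N;K_\frakp)$ of continuous functions $Y_0(N)(K_\frakp)\to K_\frakp$ for which the following hold.
\begin{enumerate}
\item It contains $M_0^!(N;K_\frakp)$.
\item The Hecke operators and Atkin--Lehner involutions act on it as endomorphisms.
\item Its elements have $q$-expansions in $K_\frakp((q))$ at every cusp.
\item The operator $\cD$ is defined on it and gives an exact sequence
\[
0\to K_\frakp\to H_0(N;K_\frakp)\xrightarrow{\ \cD\ }M_2^!(N;K_\frakp)\to M_2(N;K_\frakp)\to0.
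\]
\end{enumerate}
\end{theorem}

The functions will be constructed on all of $Y_0(N)(\Qpb)$, and they are analytic on every residue disc.

For the correspondence, fix a newform $g=\sum a_g(n)q^n\in S_2(N;K)$ of level $N$ and an embedding $\sigma:K\to\C$. Let $H_0^g(N;K,\sigma)$ be the space of weight $0$ harmonic Maass forms $F$ of level $N$ whose principal parts at all cusps lie in $K[q^{-1}]$, and whose shadow $\xi_0F$ is a multiple of $g^\sigma$. We will not need the further conditions listed in \cite{Griffin}.

Let $\Delta$ and $D$ be fundamental discriminants of opposite signs, and suppose that $r^2\equiv\Delta$ and $r_0^2\equiv D\pmod{4N}$. We write $\tr(\Delta,D,rr_0)(F)$ for the twisted trace of $F$ over CM points of discriminant $\Delta D$; see (\ref{EqTrace}). As $N$ is square free, every class $h$ modulo $2N$ with $h^2\equiv\Delta D\pmod{4N}$ has the form $rr_0$. Let $\mathbf b_g(\Delta,r)$ be the coefficients of the vector valued weight $3/2$ newform attached to $g$ by the Shimura correspondence, scaled to lie in $K$. This form is supported on discriminants of one sign, and $\mathbf b_g(\Delta,r)=0$ for the other sign. Finally, put $L(g^\sigma,\Delta,s)=\sum\left(\frac{\Delta}{n}\right)a_g(n)^\sigma n^{-s}$.

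\begin{theorem}[{\cite[Theorem 1.3]{Griffin}}]\label{ThmCorr}
There is a $K$-linear bijection $F^\sigma\mapsto F^\frakp$ from $H_0^g(N;K,\sigma)$ onto a subspace $H_0^g(N;K,\frakp)$ of $H_0(N;K_\frakp)$ with the following properties.
\begin{enumerate}
\item At each cusp, $F^\sigma$ and $F^\frakp$ have the same principal part.
\item Let $a^\sigma(n)$ and $a^\frakp(n)$ be the coefficients of the holomorphic part of $F^\sigma$ and of $F^\frakp$. For suitable $\alpha^\sigma\in K_\sigma$ and $\alpha^\frakp\in K_\frakp$, and all $n\geq1$,
\[
a^\sigma(n)-\alpha^\sigma\frac{a_g(n)}n=a^\frakp(n)-\alpha^\frakp\frac{a_g(n)}n\in K.
\]
\item If $L(\xi_0F^\sigma,\Delta,1)L'(\xi_0F^\sigma,D,1)=0$, then
\[
\tr(\Delta,D,rr_0)(F^\sigma)=\tr(\Delta,D,rr_0)(F^\frakp)\in K.
\]
In general, given $(D,r_0)$, there are $\boldsymbol\alpha_D^\sigma\in K_\sigma$ and $\boldsymbol\alpha_D^\frakp\in K_\frakp$ such that, for all $(\Delta,r)$, the two numbers
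\[
\tr(\Delta,D,rr_0)(F^\nu)-\boldsymbol\alpha_D^\nu\,\mathbf b_g(\Delta,r),\qquad\nu\in\{\sigma,\frakp\},
\]
are the same element of $K$.
\item The bijection commutes with the Hecke operators and Atkin--Lehner involutions.
\end{enumerate}
\end{theorem}

Griffin's starting point is that $(a_g(p)-T_p)F^\sigma$ is weakly holomorphic, and so makes sense $p$-adically. He inverts $a_g(p)-T_p$ by a series in the operators $T_{p^n}$. The partial sums have poles of unbounded order and their values need not converge. This calls for a correction term, two notions of regularized convergence, auxiliary forms with supersingular poles, and a case distinction by the slope of $g$. The traces are then treated by passing the limit through two theta lifts, with denominators controlled by Borcherds products.

We keep his starting point but solve the equation directly. On each residue disc the desired function is a primitive of a known differential, so only one constant per disc is unknown. On these constants $T_p$ acts as $\phi+p\phi^{-1}$, where $\phi$ is the Frobenius permutation of the discs. The orbits of $\phi$ are finite, and the only possible real eigenvalues of $\phi+p\phi^{-1}$ are $\pm(p+1)$. Neither is an eigenvalue of a cusp form, so the constants are uniquely determined.

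\begin{example}
Take $N=43$, $p=3$ and $g=q-2q^2-2q^3+\cdots$, as in the introduction of \cite{Griffin}. Let $F^\sigma$ be the Fricke invariant form with holomorphic part $q^{-1}+O(q)$. Then $f=(T_3+2)F^\sigma=q^{-3}+2q^{-1}+13q+\cdots$ is weakly holomorphic. If $z$ reduces to an $\mathbb F_3$-rational point, then the four points $z_i$ of $T_3z$ lie in the residue disc of $z$, and
\[
6F^\frakp(z)=f(z)-\sum_{i=1}^4\int_z^{z_i}dF^\frakp.
\]
The integrals are taken term by term. This applies, for instance, to the CM points of discriminant $-3$, which are supersingular.
\end{example}

The idea of fixing constants of integration by Frobenius is Dwork's principle, on which Coleman \cite{Col85} founded $p$-adic integration. Our functions are in fact Coleman primitives, and they could also be obtained from the theories of Zarhin \cite{Zar} or Colmez \cite{Colmez}. The closest earlier argument is due to Chen--Kedlaya--Lau \cite{CKL}. Assuming Coleman's theory, they compute integrals of cusp forms between $\Q_p$-points from the Eichler--Shimura congruence and the invertibility of $p+1-T_p$. Here the same mechanism proves existence, for forms with poles and on all discs, and no theory of $p$-adic integration is assumed.

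For the traces we use a formula for the value of $F$ on a principal divisor. Over $\C$ it is due to Bruinier--Li \cite[\S5]{BL}, and over $\Qpb$ it is a reciprocity law of the kind found in \cite{Col89,Colmez}. We prove both cases. The $L$-functions enter only through the theorems of Gross--Zagier and Gross--Kohnen--Zagier on Heegner points. These involve no $p$-adic analysis, and Griffin also depends on them through \cite{BO}. They are needed only for Theorem~\ref{ThmCorr}(3).

\begin{remark}
The construction involves one choice, a Hecke stable complement to the cusp forms. We prove both theorems for every such choice, and Griffin's space corresponds to one of them. His further results on slopes and denominators, such as \cite[Theorem 1.4]{Griffin}, concern that particular choice and are not reproved here.
\end{remark}

Section \ref{SecBack} collects classical facts about modular curves. Section \ref{SecCon} gives the construction, proves Theorem \ref{ThmMain}, and proves parts (1), (2) and (4) of Theorem \ref{ThmCorr}. The residue formula is proved in Section \ref{SecRes} and applied to the traces in Section \ref{SecTr}. Section \ref{SecComp}, which is not used in the proofs, identifies Griffin's limits among our functions.

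\section{Modular functions and harmonic Maass forms}\label{SecBack}

Throughout, $N$ is square free, $p\nmid N$, $X=X_0(N)$ and $Y=Y_0(N)$. The cusps are the rational points $W_\delta\infty$ with $\delta\mid N$. The $q$-expansion of $F$ at $W_\delta\infty$ means that of $F\circ W_\delta$ at $\infty$. The \emph{principal part} of $\sum c(n)q^n$ consists of the terms with $n\leq0$, and the \emph{polar part} of those with $n<0$.

For a field $k$ of characteristic $0$, let $M(k)=M_0^!(N;k)$ be the ring of regular functions on $Y_k$. We identify a weight $2$ form $f$ with $f\,dq/q$. Then $\cD$ becomes $d$, and $M_2^!(N;k)$ is the space of regular differentials on $Y_k$. Let $\Omega(k)$ be the subspace with residue zero at every cusp, and put $S(k)=S_2(N;k)$. All these spaces commute with extension of $k$. By Riemann--Roch, any residues at the cusps with sum zero are attained in $M_2(N;k)$. Hence
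\begin{equation}\label{EqEis}
M_2^!(N;k)=\Omega(k)+M_2(N;k),\qquad \Omega(k)\cap M_2(N;k)=S(k).
\end{equation}

\subsection{The Hecke algebra}
Let $\TT$ be the ring generated by the $T_\ell$ for primes $\ell\nmid N$ and by the $U_\ell$ and $W_\ell$ for primes $\ell\mid N$. Each generator $A$ is a correspondence, given by finite maps of curves $\pi_1,\pi_2:X'\to X$ over $\Q$. It acts on divisors by $\pi_{2*}\pi_1^*$, and on functions and differentials by $\pi_{1*}\pi_2^*$, where $\pi_{1*}$ is the trace. Thus $(AF)(z)=F(Az)$, and $A$ commutes with $d$. At every cusp we have
\begin{equation}\label{EqTq}
T_\ell\sum c(n)q^n=\sum\big(\ell\,c(\ell n)+c(n/\ell)\big)q^n,
\end{equation}
so in weight $0$ our $T_\ell$ is the operator $\widehat T_\ell$ of \cite{Griffin}. We abbreviate $T=T_p$. This operator is central in $\TT$.

Pullback and trace preserve the property of vanishing at the cusps. The principal parts of $AF$ are therefore obtained from those of $F$ by a linear map defined over $\Q$. This map is the same for all the kinds of function considered below.

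\subsection{Harmonic Maass forms}
The space $H_0(N;\C)$ of weight $0$ harmonic Maass forms \cite{BF} consists of the harmonic functions on $Y(\C)$ which at each cusp have the form $F^++F^-$, with $F^+$ meromorphic and with $F^-$ antiholomorphic and zero at the cusp. The expansion and principal part of $F$ are by definition those of $F^+$. We have
\begin{equation}\label{EqdF}
dF=\partial F+\overline\eta,\qquad\partial F\in\Omega(\C),\quad\eta\in S(\C),
\end{equation}
and $\eta$ is a fixed nonzero multiple of $\xi_0F$. A harmonic function on $X(\C)$ is constant, so $F$ is determined by its principal parts.

Let $P\in\Q[x]$ be the characteristic polynomial of $T$ on $S(\Q)$. By a \emph{Hecke complement} over $k$ we mean a $\TT$-stable subspace $\Omega^\perp\supset dM(k)$ with $\Omega(k)=S(k)\oplus\Omega^\perp$.

\begin{lemma}\label{LemHodge}
Let $k$ be a field of characteristic $0$.
\begin{enumerate}
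\item Every root $a$ of $P$ is real and satisfies $|a|<p+1$.
\item We have $P(T)\Omega(k)\subset dM(k)$.
\item There is a Hecke complement over $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The roots are real because $T$ is self-adjoint for the Petersson product. Let $f\neq0$ be a cusp form with $Tf=af$, and put $v(\tau)=\operatorname{Im}(\tau)|f(\tau)|$. Then $|a|v(\tau)$ is at most a sum of $p+1$ values of $v$, one of which is $v(p\tau)$. Choose $\tau$ where $v$ is maximal. If $|a|\geq p+1$, then $v$ is also maximal at $p\tau$, and hence at every $p^n\tau$. This is impossible since $v(p^n\tau)\to0$, and (1) follows.

For (2) and (3) it suffices to take $k=\Q$. Put $V=\Omega(\Q)/dM(\Q)$. A differential in $\Omega(\C)$ without periods lies in $dM(\C)$. Taking periods thus gives a $\TT$-equivariant embedding
\[
V\otimes\C\hookrightarrow H^1(X(\C),\C)=S(\C)\oplus\overline{S(\C)}.
\]
Both summands are $\TT$-stable and are killed by $P(T)$. This proves (2).

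Now consider linear maps $\Pi:V\to S(\Q)$ which commute with $\TT$ and are the identity on $S(\Q)$. These conditions are linear equations over $\Q$ in finitely many unknowns. Projection to the first summand solves them over $\C$, so they have a solution over $\Q$. The preimage of $\ker\Pi$ in $\Omega(\Q)$ is a Hecke complement.
\end{proof}

\begin{remark}
The complex projection also satisfies the linear equations $x\cup y=\Pi x\cup y+x\cup\Pi y$. They are rational, since the cup product is a constant multiple of the residue pairing. Adding them to the system makes $\Omega^\perp$ isotropic for that pairing, which is the orthogonality discussed in \cite[\S5]{Griffin}.
\end{remark}

\subsection{Reduction modulo $p$}
We use two classical facts, for which see \cite{DR} and \cite[\S\S8.6--8.7]{DS}.

First, $X$ has a smooth proper model over $\Z_p$, finite over the $j$-line, with geometrically irreducible special fiber. The cusps are disjoint sections, and $q$ is a formal parameter along each of them. Write $z\mapsto\bar z$ for the reduction map $X(\Qpb)\to X(\Fpb)$. Its fibers are the \emph{residue discs}. By smoothness, each is identified with $\{|t|<1\}$ by a local parameter $t$ of the model. On the disc of a cusp we take $t=q$.

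Second, let $\phi$ be the Frobenius permutation of $X(\Fpb)$. The Eichler--Shimura congruence is the equality of divisors
\begin{equation}\label{EqES}
\overline{Tz}=\phi(\bar z)+p\,\phi^{-1}(\bar z)\qquad\text{for all }z\in X(\Qpb).
\end{equation}
Accordingly we let $T$ act as $\phi+p\phi^{-1}$ on divisors and functions on $X(\Fpb)$.

\section{$\frakp$-adic harmonic Maass forms}\label{SecCon}

Let $\cA$ be the space of functions $F:Y(\Qpb)\to\Qpb$ which are given on each residue disc by a convergent series in $t$, with coefficients in some finite extension of $\Q_p$. The series must be a power series, except that finitely many negative powers of $q$ are allowed on the disc of a cusp. No relation between different discs is required. We have $M(\Qpb)\subset\cA$, and $d$ is defined on $\cA$ disc by disc. The kernel $\cA_0$ of $d$ consists of the functions which are constant on each disc, that is, of all functions on $X(\Fpb)$.

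\begin{lemma}\label{LemStable}
The ring $\TT$ preserves $\cA$, and its action commutes with $d$.
\end{lemma}

\begin{proof}
Let $A=\pi_{1*}\pi_2^*$ be one of $T_\ell,U_\ell,W_\ell$, and let $B$ be a residue disc. The functions $j\circ\pi_1$ and $j\circ\pi_2$ satisfy the modular equation of level $\ell$, which has integer coefficients and is monic in each variable. Hence $\pi_2(\pi_1^{-1}B)$ lies in finitely many residue discs. For $F\in\cA$, it follows that $\pi_2^*F$ is a rigid meromorphic function on $\pi_1^{-1}B$, defined over a finite extension of $\Q_p$, with poles only at cusps. Its trace under the finite flat map $\pi_1^{-1}B\to B$ is a function of the same kind on $B$, so it is given by a series as required. Both pullback and trace commute with $d$.
\end{proof}

The next lemma takes the place of the convergence arguments in \cite{Griffin}. For $m\geq1$ put
\[
R_m(x)=\prod_{\zeta^m=1}(x-\zeta-p\zeta^{-1})\in\Z[x].
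\]
Then $R_m(T)$ kills every divisor or function on $X(\Fpb)$ which is fixed by $\phi^m$.

\begin{lemma}\label{LemKey}
The polynomials $P$ and $R_m$ are coprime, and $P(T)$ is bijective on $\cA_0$.
\end{lemma}

\begin{proof}
The imaginary part of $\zeta+p\zeta^{-1}$ is $(1-p)\operatorname{Im}\zeta$. So the only possible real roots of $R_m$ are $\pm(p+1)$, and Lemma \ref{LemHodge}(1) gives the first claim. The space $\cA_0$ is the product of the spaces of functions on the orbits of $\phi$, and by (\ref{EqES}) the operator $T$ acts on each factor separately. Every orbit is finite. On an orbit of size $m$ we have $R_m(T)=0$, so $P(T)$ is invertible there.
\end{proof}

\subsection{Construction of $H_0(N;K_\frakp)$}
Put
\[
\cH=\{F\in\cA\ :\ dF\in\Omega(\Qpb)\ \text{ and }\ P(T)F\in M(\Qpb)\}.
\]
This space contains $M(\Qpb)$, and it is $\TT$-stable because $T$ is central.

\begin{proposition}\label{PropPrim}
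Every $\omega\in\Omega(\Qpb)$ equals $dF$ for some $F\in\cH$, and $F$ is unique up to one additive constant.
\end{proposition}

\begin{proof}
Integrate $\omega$ term by term on each disc. No logarithms occur because the residues vanish, and the series still converge because $|1/n|_p$ grows at most linearly. This gives $F_0\in\cA$ with $dF_0=\omega$. By Lemma \ref{LemHodge}(2) we have $P(T)\omega=df$ with $f\in M(\Qpb)$, so that $P(T)F_0-f\in\cA_0$. By Lemma \ref{LemKey} this difference equals $P(T)C$ for some $C\in\cA_0$. Then $F=F_0-C$ satisfies $dF=\omega$ and $P(T)F=f$.

Suppose next that $F\in\cH$ and $dF=0$. Then $P(T)F$ is a rational function with derivative zero, hence a constant $c$. The constant function $c/P(p+1)$ has the same image under $P(T)$, so it equals $F$ by Lemma \ref{LemKey}.
\end{proof}

\begin{definition}\label{DefH}
Fix a Hecke complement $\Omega^\perp$ over $K_\frakp$. Let $H_0(N;K_\frakp)$ be the space of $F\in\cH$ such that $dF\in\Omega^\perp$ and the constant term of $F$ at $\infty$ lies in $K_\frakp$.
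\end{definition}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
The group $G=\Gal(\Qpb/K_\frakp)$ acts on $\cA$ by $F\mapsto\gamma\circ F\circ\gamma^{-1}$. This action commutes with $d$ and $\TT$, preserves $\cH$, and is coefficientwise on $q$-expansions. By Proposition \ref{PropPrim}, an element of $\cH$ is determined by its derivative and its constant term at $\infty$. Therefore
\[
H_0(N;K_\frakp)=\{F\in\cH^G\ :\ dF\in\Omega^\perp\}.
\]
It follows that these functions map $Y(K_\frakp)$ to $K_\frakp$, that their expansions at all cusps lie in $K_\frakp((q))$, and that the space is $\TT$-stable. It contains $M(K_\frakp)$ because $\Omega^\perp\supset dM(K_\frakp)$. Its elements are continuous because they are analytic on each disc.

Restriction to $Y(K_\frakp)$ is injective. Indeed, if $F$ vanishes there, then its series at $\infty$ vanishes at $q=p,p^2,\dots$ and so is zero. Then $dF=0$ and the constant term is zero, whence $F=0$. This proves (1), (2) and (3).

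By Proposition \ref{PropPrim}, the map $d$ on $H_0(N;K_\frakp)$ has kernel $K_\frakp$ and image $\Omega^\perp$. By (\ref{EqEis}) we have $M_2^!(N;K_\frakp)=\Omega^\perp\oplus M_2(N;K_\frakp)$. Projection to the second summand completes the exact sequence in (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCorr} (1), (2) and (4)]
We first define $F^\frakp$ for any $F^\sigma\in H_0(N;\C)$ with principal parts in $K[q^{-1}]$. The form $\partial F^\sigma\in\Omega(K)\otimes_K\C$ has polar parts defined over $K$. By linear algebra, some $\omega\in\Omega(K)$ has the same polar parts. Let $F^\frakp\in H_0(N;K_\frakp)$ be the function whose derivative is the $\Omega^\perp$-component of $\omega$, and whose constant term at $\infty$ is that of $F^\sigma$. Then $F^\sigma$ and $F^\frakp$ have the same polar parts.

The functions $P(T)F^\sigma$ and $P(T)F^\frakp$ are weakly holomorphic, by (\ref{EqdF}) and by the definition of $\cH$ respectively. By (\ref{EqTq}) their polar parts and their constant terms at $\infty$ agree and are defined over $K$. These data determine a weakly holomorphic function, so the two are the same element of $M(K)$. At each cusp, $P(T)$ multiplies the constant term by $P(p+1)\neq0$. Hence $F^\sigma$ and $F^\frakp$ have the same constant terms at all cusps, which proves (1).

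An element of $H_0(N;K_\frakp)$ is determined by its principal parts, because $\Omega^\perp\cap S(K_\frakp)=0$. The same is true over $\C$. Thus $F^\sigma\mapsto F^\frakp$ is $K$-linear, injective and $\TT$-equivariant, and it is the identity on $M(K)$. We define $H_0^g(N;K,\frakp)$ to be the image of $H_0^g(N;K,\sigma)$, and (4) follows.

If $\sigma$ is real, then $F^\sigma(\tau)=\overline{F^\sigma(-\bar\tau)}$, since both sides have the same principal parts. So for either place $\nu\in\{\sigma,\frakp\}$,
\begin{equation}\label{EqGal}
F^\nu\text{ commutes with }\Gal(\overline{K}_\nu/K_\nu).
\end{equation}

For (2) we use the usual Hecke argument (compare \cite{BOR,GKO}). By multiplicity one, some $e\in K[T_\ell:\ell\nmid N]$ acts on $S(K)$ as the projector onto $Kg$. Let $F^\sigma\in H_0^g(N;K,\sigma)$. The eigenvalues of $g^\sigma$ are real, so $e$ fixes the term $\overline\eta$ in (\ref{EqdF}). Hence $(1-e)F^\sigma$ is weakly holomorphic, and by equivariance
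\begin{equation}\label{Eqf}
f:=(1-e)F^\sigma=(1-e)F^\frakp\in M(K).
\end{equation}
Each of $\partial F^\sigma$ and $dF^\frakp$ has the form $\omega+\eta^\nu$ with $\eta^\nu\in S(K_\nu)$. Write $e\eta^\nu=\alpha^\nu g$. Differentiating $F^\nu=f+eF^\nu$ gives
\[
\partial F^\sigma-\alpha^\sigma g=df+e\omega=dF^\frakp-\alpha^\frakp g.
\]
The middle term lies in $\Omega(K)$. Comparing coefficients proves (2).
\end{proof}

\section{Values on principal divisors}\label{SecRes}

We define the value of $F$ at a cusp $\kappa$ to be its constant term there, and extend $F$ linearly to divisors. Since $T_\ell\kappa=(\ell+1)\kappa$, equation (\ref{EqTq}) shows that $(T_\ell F)(Z)=F(T_\ell Z)$ for all divisors $Z$. Let $F_\kappa^{<0}$ be the polar part of $F$ at $\kappa$.

\begin{proposition}\label{PropRec}
Suppose that $F\in H_0(N;\C)$ and $u\in\C(X)^\times$, or that $F\in\cH$ and $u\in\Qpb(X)^\times$. Then
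\[
F(\dv u)+\sum_{\kappa}\Res_\kappa\Big(F_\kappa^{<0}\,\frac{du}u\Big)=0.
\]
\end{proposition}

\begin{proof}
Put $Z=\dv u$, and let $\Sigma$ consist of the cusps and the support of $Z$. Denote the left side by $\lambda(F,Z)$.

In the complex case, with $\eta$ as in (\ref{EqdF}), the form $F\,du/u+\log|u|^2\,\overline\eta$ is closed outside $\Sigma$. Its integrals over small circles about the points of $\Sigma$ therefore have sum zero. As the circles shrink, this sum tends to $2\pi i\,\lambda(F,Z)$.

In the $p$-adic case we have $\lambda(F,Z)=\sum_z\Res_z(F\,du/u)$. We claim the following, for all $F\in\cH$ and all principal $Z$.
\begin{enumerate}
\item[(a)] $\lambda(F,Z)=0$ if $F\in M(\Qpb)$.
\item[(b)] $\lambda(TF,Z)=\lambda(F,TZ)$.
\item[(c)] $\lambda(F,Z)=0$ if the reduction $\overline Z$ is zero.
\end{enumerate}
These suffice. Choose $m$ such that $\phi^m$ fixes $\overline Z$. Then $R_m(T)Z$ is principal and reduces to zero. By Lemma \ref{LemKey} we can write $1=Q_1P+Q_2R_m$ in $\Q[x]$, and so
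\[
\lambda(F,Z)=\lambda\big(Q_1(T)P(T)F,\,Z\big)+\lambda\big(Q_2(T)F,\,R_m(T)Z\big)=0.
\]

Claim (a) is the residue theorem. For (b), consider the differential $\pi_2^*F\cdot\pi_1^*(du/u)$ on the curve $X'$ defining $T$. Its trace under $\pi_1$ is $TF\,du/u$. Its trace under $\pi_2$ is $F\,dv/v$, where $v$ is the norm of $\pi_1^*u$ and has divisor $TZ$. Traces preserve the sum of the residues in each fiber, which gives (b).

For (c), work over a sufficiently large finite extension of $\Q_p$, with ring of integers $\mathcal O$ and uniformizer $\varpi$. Scale $u$ so that it reduces to a nonzero function $\bar u$ on the special fiber. Then $\dv\bar u=\overline Z=0$, so we may assume that $\bar u=1$. On each residue disc $B$ we can now write $1-u=\varpi b_1/b_2$, with $b_1,b_2\in\mathcal O[[t]]$ and $b_2\not\equiv0\pmod\varpi$.

Consider Laurent series which converge on a circle $|t|=\rho$ in $B$, with the multiplicative norm $|\sum c(n)t^n|_\rho=\max|c(n)|\rho^n$. As $\rho\to1$ we have $|b_2|_\rho\to1$. Choose $\rho<1$ in $p^{\Q}$ such that $|1-u|_\rho<1$ and $\Sigma\cap B\subset\{|t|<\rho\}$. Then
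\[
\log u=-\sum_{n\geq1}\frac{(1-u)^n}{n}
\]
converges on the circle and has derivative $du/u$. Let $\res_B$ denote the coefficient of $dt/t$ on the circle. It is continuous and kills $d(F\log u)$, so
\[
\res_B\Big(F\,\frac{du}u\Big)=-\res_B(\log u\;dF)=\sum_{n\geq1}\frac1n\res_B\big((1-u)^n\,dF\big).
\]
For a meromorphic differential on $B$ with poles in $\Sigma$, partial fractions show that $\res_B$ is the sum of its residues in $B$. Now sum over the finitely many discs which meet $\Sigma$. The left side gives $\lambda(F,Z)$. Each $(1-u)^ndF$ is an algebraic differential with all its poles in $\Sigma$, so the right side gives zero by the residue theorem.
\end{proof}

\section{The $\frakp$-adic traces}\label{SecTr}

Fix embeddings of $\Qb$ in $\C$ and in $\Qpb$ which extend those of $K$. Let $F^\sigma\in H_0^g(N;K,\sigma)$, and let $e$ and $f$ be as in (\ref{Eqf}). Let $J$ be the Jacobian of $X$. For a divisor $Z$ on $X_{\Qb}$ with coefficients in $K$, write
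\[
[Z]_g=e\,[Z-\deg(Z)\,\infty]\in J(\Qb)\otimes K
\]
for the $g$-isotypical component of its class. Let $\Div_D$ be the group of divisors on which $\Gal(\Qb/\Q)$ acts by the same character as on $\sqrt D$. For $Z\in\Div_D\otimes K$ put
\[
\mathbf t^\nu(Z)=F^\nu(Z)/\sqrt D.
\]
This number lies in $K_\nu$ by (\ref{EqGal}). For the same reason, $f(Z)/\sqrt D$ lies in $K$.

\begin{lemma}\label{LemMatch}
If $Z\in\Div_D\otimes K$ and $[Z]_g=0$, then $\mathbf t^\sigma(Z)=\mathbf t^\frakp(Z)\in K$.
\end{lemma}

\begin{proof}
The degree of $Z$ is zero unless $D=1$, and $F^\sigma(\infty)=F^\frakp(\infty)\in K$. So we may assume that $\deg Z=0$. By (\ref{Eqf}),
\[
\mathbf t^\nu(Z)=f(Z)/\sqrt D+\mathbf t^\nu(eZ).
\]
The class of $eZ$ is zero and $K$ is flat over $\Z$, so $eZ$ is a $K$-linear combination of principal divisors $\dv u\in\Div_D$. For each of these, the differential $du/(\sqrt D\,u)$ is Galois invariant and hence defined over $\Q$. Since $F^\sigma$ and $F^\frakp$ have the same polar parts, Proposition \ref{PropRec} expresses $\mathbf t^\sigma(\dv u)$ and $\mathbf t^\frakp(\dv u)$ as the same element of $K$.
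\end{proof}

It remains to apply this to Heegner divisors. Let $h=rr_0$, and let $\mathcal Q_h$ be the set of positive definite forms $Q=[Na,b,c]$ of discriminant $\Delta D$ with $a,b,c\in\Z$ and $b\equiv h\pmod{2N}$. Let $z_Q\in Y(\Qb)$ be the CM point of $Q$, and $w_Q$ the order of its stabilizer in $\Gamma_0(N)/\{\pm1\}$. Let $\chi$ be the generalized genus character of \cite[\S I.2]{GKZ} for the factorization $\Delta\cdot D$. On positive forms it is symmetric in $\Delta$ and $D$. Put
\[
Z_h^+=\sum_{Q\in\mathcal Q_h/\Gamma_0(N)}\frac{\chi(Q)}{w_Q}\,z_Q,\qquad Z(\Delta,D,h)=Z_h^+-\sgn(\Delta)Z_{-h}^+.
\]
The twisted trace is
\begin{equation}\label{EqTrace}
\tr(\Delta,D,h)(F)=F\big(Z(\Delta,D,h)\big)/\sqrt D.
\end{equation}
The divisor $Z(\Delta,D,h)$ is twice the twisted Heegner divisor of Bruinier--Ono \cite{BO} with twisting discriminant $D$. We collect the known facts about it which we need.

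\begin{theorem}[\cite{GZ,GKZ,BO,YZZ}]\label{ThmHeeg}
Fix $(D,r_0)$, and write $Z_{\Delta,r}=Z(\Delta,D,rr_0)$.
\begin{enumerate}
\item The divisor $Z_{\Delta,r}$ lies in $\Div_D\otimes\Q$.
\item There is a class $y\in J(\Qb)\otimes\C$ with $[Z_{\Delta,r}]_g=\mathbf b_g(\Delta,r)\,y$ for all $(\Delta,r)$.
\item If $L(g^\sigma,\Delta,1)L'(g^\sigma,D,1)=0$, then $[Z_{\Delta,r}]_g=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is \cite[Lemma 5.1]{BO}. For the other parts we check the signs, since $\Delta$ and $D$ need not be prime to $N$. Let $\epsilon_\delta$ be the eigenvalue of $W_\delta$ on $g$. The involution $W_\delta$ preserves $\chi$, negates $h$ modulo $2\delta$, and fixes $h$ modulo $2N/\delta$. So $W_N$ multiplies $Z_{\Delta,r}$ by $\sgn(D)$, and $W_\ell$ fixes it for each prime $\ell\mid(N,D)$. Cuspidal divisors have no $g$-component, because $T$ multiplies them by $p+1$. Hence all the classes $[Z_{\Delta,r}]_g$ vanish, and there is nothing to prove, unless
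\[
\epsilon_N=\sgn(D)\qquad\text{and}\qquad\epsilon_\ell=1\ \text{ for all }\ell\mid(N,D).
\]
Assume these conditions. Then (2) is the twisted Gross--Kohnen--Zagier theorem \cite[Theorem 7.7]{BO}.

The sign in the functional equation of $L(g^\sigma,D,s)$ is $-\sgn(D)\prod_{\ell\mid N,\,\ell\nmid D}\epsilon_\ell=-1$. So the product in (3) is the derivative at $s=1$ of $L(g^\sigma,\Delta,s)L(g^\sigma,D,s)$. This is the Rankin $L$-function of $g^\sigma$ and the ring class character $\psi$ of $E=\Q(\sqrt{\Delta D})$ which cuts out $E(\sqrt D)$. The Gross--Zagier formula, in the general form of \cite[Theorem 1.2]{YZZ}, shows that if this derivative vanishes, then the $(g^\sigma,\psi)$-isotypical component of $[z-\infty]$ is zero for every point $z$ with CM by an order of $E$. By (1), the group $\Gal(\Qb/E)$ acts on $Z_{\Delta,r}$ through $\psi$. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCorr} (3)]
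If $\xi_0F^\sigma=0$, then $F^\sigma=F^\frakp\in M(K)$, and the first assertion follows from Theorem \ref{ThmHeeg}(1). Otherwise it follows from Theorem \ref{ThmHeeg}(3) and Lemma \ref{LemMatch}.

For the second assertion, choose $(\Delta_1,r_1)$ among the pairs under consideration with $\mathbf b_g(\Delta_1,r_1)\neq0$, and put $Z_1=Z_{\Delta_1,r_1}/\mathbf b_g(\Delta_1,r_1)$. If there is no such pair, put $Z_1=0$. By Theorem \ref{ThmHeeg}(2),
\[
\big[Z_{\Delta,r}-\mathbf b_g(\Delta,r)Z_1\big]_g=0
\]
for all $(\Delta,r)$. Lemma \ref{LemMatch} now gives the assertion with $\boldsymbol\alpha_D^\nu=\mathbf t^\nu(Z_1)$.
\end{proof}

\section{Comparison with Griffin's limits}\label{SecComp}

We close by checking that Griffin's functions are among ours. This is the only argument in which results of \cite{Griffin} are used.

Let $F^\sigma\in H_0^g(N;K,\sigma)$, and let $F$ be the function attached to it in \cite[\S4]{Griffin}. Near the cusps, $F$ is given by its $q$-expansions, and these are primitives of a form $\omega\in\Omega(K_\frakp)$. On the other discs, $F$ is the pointwise limit of modular functions $F_n$ such that $dF_n\to\omega$ uniformly in the coefficients of the $q$-expansions. By the $q$-expansion principle, the convergence is also uniform in the coefficients of the expansion in $t$ on each of these discs. Hence $F\in\cA$ and $dF=\omega$. Moreover $(a_g(p)-T)F$ is weakly holomorphic and $x-a_g(p)$ divides $P$, so $F\in\cH$.

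The same reasoning applies to newforms of level dividing $N$, and $\cH$ is stable under the Atkin--Lehner involutions. Griffin's whole space therefore lies in $\cH$. Its image under $d$ is a Hecke complement, and by Proposition \ref{PropPrim} it is the space of Definition \ref{DefH} for that complement.

The proof of Theorem \ref{ThmCorr}(2) shows that a change of complement alters $F^\frakp$ only by a multiple of the primitive of $g$ in $\cH$ which vanishes at $\infty$. So a single coefficient identifies Griffin's function. Write $(a_g(p)-T)F^\sigma=\sum c(n)q^n$, and let $\beta$ be the root of $x^2-a_g(p)x+p$ of smaller valuation. The coefficient of $q$ in his limit is
\[
\sum_{i\geq0}\beta^{-i-1}p^i\,c(p^i),
\]
averaged over the two roots when their valuations agree. His function is obtained from our $F^\frakp$ by adding the multiple of the primitive of $g$ which produces this coefficient.

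\end{document}
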